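\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,bm,cite}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\Hw}{\mathcal{H}^{\omega}}
\newcommand{\Co}{\bm C^{\circ}_N}
\newcommand{\Ct}{\widetilde{\bm C}_N}
\newcommand{\Ch}{\widehat{\bm C}_N}
\newcommand{\Cb}{\overline{\bm C}_N}

\title{Sharp Rates in the Asymptotic Equivalence\\ of Circulant and Toeplitz Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhu and Wakin showed that the eigenvalues of an $N\times N$ Hermitian Toeplitz matrix with absolutely summable entries are approximated, uniformly in the index, by those of three standard circulant matrices. They obtained a rate only for band matrices. In this paper, we determine the exact order of the worst-case error for {\it every} modulus of continuity of the symbol and for each of the three circulants. For $\alpha$-H\"older symbols and the optimal circulant, the worst-case error is $(1+o(1))(\alpha\log^2N/(4\pi^2N))^{\alpha}$. For symbols with a H\"older continuous derivative, the error is $O(\log N/N)$, and this cannot be improved even for infinitely differentiable symbols. The rate $O(1/N)$ known for band matrices does extend to all smooth symbols without a flat point, and hence to all real analytic symbols.
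\end{abstract}

\section{Introduction}

\subsection{Szeg\H{o}'s Theorem and Individual Eigenvalues}

Let $g$ be a real continuous function on $\T=\mathbb R/\mathbb Z$, with Fourier coefficients $h[k]=\int_0^1g(x)e^{-2\pi ikx}dx$. The Hermitian Toeplitz matrix with symbol $g$ is
\[
\bm H_N=\bm H_N(g),\qquad \bm H_N[m,n]=h[m-n],\qquad m,n\in[N]:=\{0,\ldots,N-1\}.
\]
We list the eigenvalues of every Hermitian matrix in decreasing order, $\lambda_0\geq\cdots\geq\lambda_{N-1}$. By Szeg\H{o}'s theorem~\cite{GS}, for each continuous $\vartheta$,
\[
\frac1N\sum_{l\in[N]}\vartheta(\lambda_l(\bm H_N))\longrightarrow\int_0^1\vartheta(g(x))\,dx .
\]
One way to see this is to compare $\bm H_N$ with a circulant matrix in the Frobenius norm~\cite{Gray,Pearl}.

More is true. Bogoya et al.~\cite{BBGM} proved that the sorted samples of $g$ approximate the eigenvalues uniformly in $l$. Zhu and Wakin~\cite[Theorem I.1]{ZW} proved that, if $h[k]$ is absolutely summable, then
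\begin{equation}\label{eq:err}
\Err(g,\bm C_N):=\max_{l\in[N]}|\lambda_l(\bm H_N)-\lambda_l(\bm C_N)|
\end{equation}
tends to zero for three circulant matrices $\bm C_N$ built from the entries of $\bm H_N$.

\subsection{Motivation}

A single fast Fourier transform returns the whole spectrum of a circulant matrix. To use it in place of the spectrum of $\bm H_N$, one needs to know how large \eqref{eq:err} can be. The general results of \cite{BBGM,ZW} come from weak convergence of measures and give no rate. Both papers obtain $O(1/N)$ for band matrices, with a constant that grows with the bandwidth. This leaves two questions. What is the rate for a general symbol? How much smoothness restores the rate $O(1/N)$?

\subsection{Contributions}

We answer the first question with matching upper and lower bounds, including the leading constant for H\"older classes. For the second, we show that infinite differentiability is not enough and that real analyticity is. The slowest convergence comes from symbols that are constant on an arc, such as the power spectra of bandlimited processes.

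Our method is to bound a shifted symbol from below by a rational function. We then count the nonnegative eigenvalues generated by that function with a quadrature rule adapted to its size.

\subsection{Circulant Approximations to $\bm H_N$}

Write $S_ng(x)=\sum_{|k|\leq n}h[k]e^{2\pi ikx}$ and $\sigma_Ng=\frac1N\sum_{n=0}^{N-1}S_ng$. Each circulant $\bm C_N$ below has the eigenvalues $g_N(l/N)$, $l\in[N]$, for some approximation $g_N$ of $g$.
\begin{enumerate}
\item $\Ct$ corresponds to $g_N=S_{N-1}g$ \cite{Gray}.
\item $\Ch$ corresponds to $g_N=S_{\lfloor(N-1)/2\rfloor}g$. This is Strang's circulant~\cite{Strang}.
\item $\Cb$ corresponds to $g_N=\sigma_Ng$. This is the optimal circulant of Pearl and Chan~\cite{Pearl,Chan}.
\item $\Co$ corresponds to $g_N=g$.
\end{enumerate}
The first three are the circulants of \cite{ZW}. The fourth requires knowledge of the symbol and gives the sorted samples of \cite{BBGM}.

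\subsection{Main Results}

Let $d(x,y)$ be the distance on $\T$. A {\it modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega\not\equiv0$. Let $\Hw$ be the class of real $g$ with $|g(x)-g(y)|\leq\omega(d(x,y))$. Every continuous symbol lies in such a class. The worst-case error is
\[
\Err(\Hw,\bm C_N):=\sup_{g\in\Hw}\Err(g,\bm C_N).
\]
Define $L$ on $(0,1]$, and then $\delta_N\in(0,1)$, by
\begin{equation}\label{eq:delta}
L(\delta)=\frac1{2\pi^2}\int_\delta^1\log\frac{\omega(t)}{\omega(\delta)}\,\frac{dt}t,\qquad N\delta_N=L(\delta_N).
\end{equation}
The solution exists and is unique, since $L$ is continuous, nonincreasing, positive near $0$ and zero at $1$. Finally, put
\[
g_\omega(x)=\omega(d(x,I)),\qquad I=[\tfrac14,\tfrac34].
\]
This symbol belongs to $\Hw$ because $\omega$ is subadditive. We write $a\asymp b$ if $a/b$ lies between two positive constants, and $a\sim b$ if $a/b\to1$.

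\begin{thm}\label{thm:order}
There is an absolute constant $N_0$ such that, for every modulus $\omega$ and every $N\geq N_0$,
\begin{align}
\Err(\Hw,\bm C_N)&\asymp\omega(\delta_N), &&\bm C_N\in\{\Co,\Cb\},\label{eq:order1}\\
\Err(\Hw,\bm C_N)&\asymp\omega(\delta_N)+\omega(1/N)\log N, &&\bm C_N\in\{\Ct,\Ch\}.\label{eq:order2}
\end{align}
Moreover, $\Err(g_\omega,\bm C_N)\geq c\,\omega(\delta_N)$ for all four circulants. The constant $c>0$ and the implied constants are absolute.
\end{thm}

Under a mild condition on $\omega$, equation \eqref{eq:delta} also gives the leading constant.

\begin{thm}\label{thm:constant}
Suppose that $\omega(t)/\omega(\sqrt t)\to0$ as $t\to0$. Then
\[
\Err(\Hw,\bm C_N)\sim\Err(g_\omega,\bm C_N)\sim\omega(\delta_N)
\]
for $\bm C_N\in\{\Co,\Cb\}$. The same holds for $\Ct$ and $\Ch$ if in addition $\omega(1/N)\log N=o(\omega(\delta_N))$. In particular, for $\omega(t)=t^\alpha$,
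\begin{equation}\label{eq:holder}
\Err(\Hw,\bm C_N)\sim\Big(\frac{\alpha\log^2N}{4\pi^2N}\Big)^{\alpha}
\end{equation}
holds for $\Co$ and $\Cb$ when $0<\alpha\leq1$, and for $\Ct$ and $\Ch$ when $\frac12<\alpha\leq1$.
\end{thm}

\noindent{\bf Remark.} For $\alpha\leq\frac12$, \eqref{eq:order2} gives the order $N^{-\alpha}\log N$ for $\Ct$ and $\Ch$. Thus $\Cb$ has a better worst-case order than these two exactly when $\alpha<\frac12$.
\medskip

Theorem~\ref{thm:order} makes \cite[Theorem I.1]{ZW} quantitative with no additional hypothesis.

\begin{cor}\label{cor:wiener}
Suppose that $h[k]$ is absolutely summable. Then, for all four circulants and $N\geq N_0$,
\[
\Err(g,\bm C_N)\leq C\sum_{k\in\mathbb Z}|h[k]|\min\Big\{1,\frac{|k|\log^2N}{N}\Big\},
\]
where $C$ is absolute. The factor $\log^2N$ cannot be replaced by any $o(\log^2N)$.
\end{cor}

For Lipschitz symbols the rate is $\log^2N/N$. Slightly more smoothness removes one logarithm, but no number of derivatives removes the other.

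\begin{thm}\label{thm:smooth}
The following statements hold for all four circulants.
\begin{enumerate}
\item[(a)] If $0<\alpha\leq1$ and $|g'(x)-g'(y)|\leq K d(x,y)^\alpha$, then $\Err(g,\bm C_N)\leq C_\alpha K\log N/N$ for all $N\geq N_0(\alpha)$.
\item[(b)] Let $\phi\in C^\infty(\T)$ satisfy $0\leq\phi\leq1$, with $\phi=1$ on $[-\frac14,\frac14]$ and $\phi=0$ on $[\frac13,\frac23]$. Then $g(x)=\phi(x)\cos2\pi x$ satisfies
\[
\liminf_{N\to\infty}\frac{N}{\log N}\,\Err(g,\bm C_N)\geq\frac1{400}.
\]
\end{enumerate}
\end{thm}

Call $x$ a {\it flat point} of $g$ if $g^{(k)}(x)=0$ for all $k\geq1$. Among $C^\infty$ symbols, only flat points can prevent the rate $1/N$.

\begin{thm}\label{thm:flat}
Suppose that $g\in C^\infty(\T)$ has no flat point. Then $\Err(g,\bm C_N)=O(1/N)$ for all four circulants.
\end{thm}

\noindent{\bf Remark.} Constant symbols give zero error, so the rate $O(1/N)$ holds for every real analytic symbol. This contains the result for band matrices \cite[Theorem I.2]{ZW}. The rate fails in every Gevrey class of index greater than $1$, because such a class contains a function $\phi$ as in Theorem~\ref{thm:smooth}(b).
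\medskip

We now compare these results with earlier work. The qualitative theorem of \cite{BBGM} was extended to more general sequences in \cite{BBM,Barbarino}. The band estimates of \cite{BBGM,ZW} rest on eigenvalue interlacing, as in Zizler et al.~\cite{Zizler}. Much finer asymptotics are known for smooth symbols with one nondegenerate maximum and one nondegenerate minimum \cite{DIK,simpleloop}. Wszo{\l}a~\cite{Wszola} recently treated the symbols $|2\sin\pi x|^\alpha$. For $\alpha\leq1$ his bounds give an error $O(N^{-\alpha})$ against the sorted samples, so by \eqref{eq:holder} such a cusp is not the worst case. We are not aware of earlier sharp rates for a full smoothness class.

For indicator symbols, logarithmic corrections to eigenvalue counts go back to Landau and Widom~\cite{LW}. Non-asymptotic bounds were given by Karnik, Romberg and Davenport~\cite{KRD} and, for several bands, by Gomez, Huber and Mayeli~\cite{GHM}. They have the same form as the degree bound in Lemma~\ref{lem:cutoff}. The double integral in Theorem~\ref{thm:count} is the one that Widom's second-order trace formula~\cite{Widom} suggests for a step test function.

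Our two tools have classical origins. Lemma~\ref{lem:grid} combines Szeg\H{o} quadrature~\cite{JNT} for a Bernstein--Szeg\H{o} weight with the principle that a rational symbol generates a circulant plus a matrix of low rank (see, e.g., \cite{OT}). Lemma~\ref{lem:cutoff} adapts a construction of Newman~\cite{Newman}.

Section~\ref{sec:prelim} introduces these tools, and Section~\ref{sec:proofs} proves the theorems. Examples follow in Section~\ref{sec:examples}, and open questions in Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

From now on $N\geq N_0$, where $N_0$ is a large absolute constant. The letters $C,c_0,c_1,c_2$ denote positive absolute constants, and $C$ may change from line to line. We write $z=e^{2\pi ix}$, and $|E|$ is the measure of $E\subset\T$. A {\it grid point} is a point $l/N$. An {\it $m$-band set} is a union of $m\geq1$ disjoint closed arcs, each of length in $(0,1)$. We often use the inequality $\omega(at)\leq a\,\omega(t)$ for $a\geq1$.

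\subsection{Comparison of the Circulant Matrices}

Weyl's inequality gives
\begin{equation}\label{eq:weyl}
|\Err(g,\bm C_N)-\Err(g,\Co)|\leq\|g_N-g\|_\infty .
\end{equation}
In all four cases, comparing Fourier coefficients shows that
\begin{equation}\label{eq:coef}
\|g_N-g\|_\infty\leq\frac2N\sum_k|k|\,|h[k]|.
\end{equation}
We also use two classical facts~\cite{Zygmund}. The first is the Lebesgue--Jackson estimate
\begin{equation}\label{eq:LJ}
\|S_ng-g\|_\infty\leq C\omega(1/n)\log n\qquad(g\in\Hw,\ n\geq2).
\end{equation}
The second is that $\sigma_Ng=F_N*g$, where the Fej\'er kernel has integral $1$ and satisfies $0\leq F_N(s)\leq\min\{N,1/(4Ns^2)\}$ for $|s|\leq\frac12$. In particular,
\begin{equation}\label{eq:beta}
\beta_N:=\int_{-1/2}^{1/2}|s|F_N(s)\,ds\leq C\frac{\log N}N .
\end{equation}

\subsection{Toeplitz Matrices with Rational Symbols}

Let $n_N(G)$ be the number of nonnegative eigenvalues of $\bm H_N(G)$. The quadratic form of $\bm H_N(G)$ is $\int_\T G|p(z)|^2dx$, where $p$ is a polynomial of degree less than $N$. By the minimax principle, $n_N(G)$ is the largest dimension of a subspace on which this form is nonnegative. Hence $n_N$ is monotone in $G$, and
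\[
\lambda_l(\bm H_N(g))\geq t\iff n_N(g-t)\geq l+1 .
\]
Replacing $g$ by $-g$ negates both spectra in \eqref{eq:err}. For our upper bounds it therefore suffices to bound $\lambda_l(\bm C_N)-\lambda_l(\bm H_N)$ from above.

We call $R$ {\it rational of degree at most $\nu$} if $R=P/Q$, where $P,Q$ are real trigonometric polynomials of degree at most $\nu$ and $Q>0$. The degree is subadditive under sums and products. For an $m$-band set $E$ and a Lipschitz function $\psi$, define
\[
\Gamma(E,\psi)=\int_E\int_{\T\setminus E}\frac{\psi(x)-\psi(y)}{2\sin^2\pi(x-y)}\,dy\,dx .
\]
This integral converges absolutely, because
\begin{equation}\label{eq:shift}
|\{x\in E:x+s\notin E\}|\leq m|s|.
\end{equation}

\begin{lem}\label{lem:grid}
Let $W>0$ be a trigonometric polynomial of degree at most $N$. There is a set $X_W\subset\T$ of $N$ points, equal to the set of grid points when $W=1$, with the following properties.
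\begin{enumerate}
\item[(a)] If $R$ is rational of degree at most $\nu$, then $n_N(R/W)\geq\#\{x\in X_W:R(x)\geq0\}-\nu$.
\item[(b)] If $E$ is an $m$-band set, then $\#(X_W\cap E)\geq N|E|-\Gamma(E,\log W)-m$.
\end{enumerate}
\end{lem}
\begin{proof}See Appendix~\ref{app:grid}.\end{proof}

\begin{lem}\label{lem:cutoff}
Let $E$ be an $m$-band set and let $0<\rho,\gamma\leq\frac12$. There is a rational $\chi$ of degree at most $Cm\log(1/\rho)\log(1/\gamma)$ such that $0\leq\chi\leq1$ on $\T$, $\chi\geq1-\gamma$ on $E$, and $\chi(x)\leq\gamma$ when $d(x,E)\geq\rho$.
\end{lem}
\begin{proof}See Appendix~\ref{app:cutoff}.\end{proof}

We call $\chi$ a {\it cutoff} for $E$ with {\it margin} $\rho$ and {\it accuracy} $\gamma$.

\section{Proofs of Main Theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:order}}

The upper and lower bounds come from the same inequality.

\begin{thm}\label{thm:count}
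Let $E$ be an $m$-band set, let $0<\eta\leq1$, and let $w>0$ satisfy
\begin{equation}\label{eq:temp}
w(x)\leq(1+Nd(x,y))\,w(y)\qquad(x,y\in\T).
\end{equation}
Suppose that $G$ is continuous, that $G\geq-w$ on $\T$, and that $G(x)\geq\eta w(x)$ when $d(x,E)\leq1/N$. Then
\[
n_N(G)\geq N|E|+\Gamma(E,\log w)-c_0m\log(2/\eta)\log N .
\]
\end{thm}

\begin{proof}
Let $\mathcal J$ be the Jackson kernel, that is, the multiple of $(\sin(\pi\lceil N/2\rceil s)/\sin\pi s)^4$ with integral $1$. It has degree at most $N$, and $\mathcal J(s)\leq CN\min\{1,(Ns)^{-4}\}$ for $|s|\leq\frac12$. Hence $\int_{-1/2}^{1/2}(1+N|s|)\mathcal J(s)\,ds\leq K$ for an absolute $K\geq1$.

Put $W=\mathcal J*(1/w)$. By \eqref{eq:temp}, and by Jensen's inequality for the lower bound,
\[
1/K\leq wW\leq K .
\]
Both $1/w$ and $W$ inherit \eqref{eq:temp}. Thus $\log(wW)$ is $2N$-Lipschitz and is bounded in absolute value by $\log K$. By \eqref{eq:shift},
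\begin{equation}\label{eq:wW}
|\Gamma(E,\log w)+\Gamma(E,\log W)|\leq\int_{-1/2}^{1/2}m|s|\frac{\min\{2\log K,2N|s|\}}{8s^2}\,ds\leq Cm\log N .
\end{equation}

Take a cutoff $\chi$ for $E$ with margin $1/N$ and accuracy $\gamma=\eta/(4K^2)$, and set $R=2K(\chi-1+\gamma)$. Then $R\geq0$ on $E$. Everywhere $R\leq\eta/K$, so $R/W\leq\eta w$. Where $d(x,E)\geq1/N$ we have $R\leq-K$, so $R/W\leq-w$. Hence $R/W\leq G$ on $\T$, and Lemma~\ref{lem:grid} gives
\[
n_N(G)\geq N|E|-\Gamma(E,\log W)-m-Cm\log(2/\eta)\log N .
\]
Now apply \eqref{eq:wW}.
\end{proof}

The next lemma is the upper bound. Its proof enlarges a set of grid points by $\delta$. Each endpoint of the enlarged set gains about $N\delta$ eigenvalues and loses at most about $L(\delta)$ through $\Gamma$, which explains \eqref{eq:delta}.

\begin{lem}\label{lem:upper}
Let $0<\eta\leq1$ and $\delta=\delta_N+c_1\log(2/\eta)\log N/N$, where $c_1$ is sufficiently large. For $g\in\Hw$ and $\bm C_N\in\{\Co,\Cb\}$,
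\[
\Err(g,\bm C_N)\leq\epsilon:=(1+\eta)(1+\beta_N/\delta)\,\omega(\delta+1/N).
\]
\end{lem}

\begin{proof}
Fix $l$ and put $t=\lambda_l(\bm C_N)$. Choose a set $X$ of $l+1$ grid points at which $g_N\geq t$. Let
\[
r(y)=\max\{d(y,X),\delta\},\qquad w(y)=(1+\beta_N/\delta)\,\omega(r(y)),\qquad E=\{y:d(y,X)\leq\delta\}.
\]
If $x\in X$ is nearest to $y$, then $g(x)-g(y)\leq w(y)$, and also
\[
\sigma_Ng(x)-g(y)\leq\int_{-1/2}^{1/2}F_N(s)\,\omega(r(y)+|s|)\,ds\leq w(y).
\]
So $g\geq t-w$ for either circulant. The function $G=g-t+\epsilon$ therefore satisfies $G\geq-w$ on $\T$, and $G\geq\eta w$ within $1/N$ of $E$. Since $r$ is $1$-Lipschitz and $r\geq\delta\geq1/N$, the weight $w$ satisfies \eqref{eq:temp}.

We must show that $n_N(G)\geq l+1$. This is clear if $E=\T$. Otherwise $\delta<\frac12$, and $E$ is an $m$-band set for some $m$. A component containing $k$ points of $X$ has length at least $(k-1)/N+2\delta$. Hence
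\begin{equation}\label{eq:gain}
N|E|\geq l+1+m(2N\delta-1).
\end{equation}

The function $\psi=\log(\omega(r)/\omega(\delta))$ is nonnegative, vanishes on $E$, and differs from $\log w$ by a constant. For $y$ in a component $(b,a)$ of $\T\setminus E$,
\[
\int_E\frac{dx}{2\sin^2\pi(x-y)}\leq\frac{\cot\pi(y-b)+\cot\pi(a-y)}{2\pi}\leq\frac1{2\pi^2}\Big(\frac1{y-b}+\frac1{a-y}\Big).
\]
Also $r(y)\leq\delta+s$ for both $s=y-b$ and $s=a-y$. Consequently,
\begin{align*}
-\Gamma(E,\log w)&\leq\frac{m}{\pi^2}\int_0^{1-\delta}\log\frac{\omega(\delta+s)}{\omega(\delta)}\,\frac{ds}s\\
&\leq2mL(\delta)+\frac m{\pi^2}\int_0^\infty\log\Big(1+\frac s\delta\Big)\Big(\frac1s-\frac1{s+\delta}\Big)ds=2mL(\delta)+\frac m6 .
\end{align*}
Theorem~\ref{thm:count} and \eqref{eq:gain} now give
\[
n_N(G)\geq l+1+m\big(2N\delta-2L(\delta)-2-c_0\log(2/\eta)\log N\big).
\]
Since $L(\delta)\leq L(\delta_N)=N\delta_N$, the bracket is nonnegative when $c_1$ is large.
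\end{proof}

For the lower bound, we show that $\bm H_N(g_\omega)$ has considerably more than $N/2$ eigenvalues above a certain level, although $g_\omega$ vanishes on half of $\T$.

\begin{lem}\label{lem:lower}
Let $0<\kappa<1$ and $1/(\kappa N)\leq\delta\leq\log^2N/N$. Then
\[
n_N\big(g_\omega-\kappa\omega(\delta)\big)\geq\frac N2+2\big(L(\delta)-N\delta\big)+\Big(\frac1{20}\log\frac1\kappa-c_2\log\frac2{1-\kappa}\Big)\log N .
\]
\end{lem}

\begin{proof}
Put $D(x)=d(x,I)$ and $\tau=\kappa\omega(\delta)$. Let
\[
w=\max\big\{\tau,\ \min\{\omega(D),\,D\omega(\delta)/\delta\}\big\},\qquad E=\{D\geq\delta+1/N\}.
\]
By concavity, $w$ has Lipschitz constant at most $\omega(\delta)/\delta\leq N\tau$. Since $w\geq\tau$, \eqref{eq:temp} holds. The function $G=g_\omega-\tau$ satisfies $G\geq-w$. Where $D\geq\delta$ we have $w=g_\omega$ and $G\geq(1-\kappa)w$. So Theorem~\ref{thm:count} applies with $m=1$, $\eta=1-\kappa$ and $N|E|=N/2-2N\delta-2$.

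Since $w$ is a nondecreasing function of $D$, the integrand of $\Gamma(E,\log w)$ is nonnegative. We keep only $y\in I$, where $w(y)=\tau$. If $D(x)=s>0$, then
\[
\int_I\frac{dy}{2\sin^2\pi(x-y)}=\frac1{\pi\sin2\pi s}\geq\frac1{2\pi^2s}.
\]
As $\delta+1/N\leq2\delta$, it follows that
\[
\Gamma(E,\log w)\geq\frac1{\pi^2}\int_{2\delta}^{1/4}\log\frac{\omega(s)}{\kappa\omega(\delta)}\,\frac{ds}s\geq2L(\delta)-C\log N+\frac1{\pi^2}\log\frac1\kappa\,\log\frac1{8\delta}.
\]
Here we used $\omega(s)/\omega(\delta)\leq N$ on the omitted ranges $[\delta,2\delta]$ and $[\frac14,1]$. Finally, $\log(1/(8\delta))\geq\frac12\log N$ and $2\pi^2<20$.
\end{proof}

Set $\Delta=\max\{\delta_N,\log N/N\}$. Then
\begin{equation}\label{eq:Delta}
\log N\leq N\Delta\leq\log^2N,\qquad 0\leq N\Delta-L(\Delta)\leq\log N,\qquad\omega(\Delta)\leq C\omega(\delta_N).
\end{equation}
The first statement follows from $L(\delta)\leq\log^2(1/\delta)/(4\pi^2)$, and the second from \eqref{eq:delta}. For the third, suppose that $\delta_N<\Delta=\log N/N$. Then
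\[
\log N>L(\delta_N)\geq\frac1{2\pi^2}\log\frac1\Delta\,\log\frac{\omega(\Delta)}{\omega(\delta_N)},
\]
and $\log(1/\Delta)\geq\frac12\log N$, so the ratio is bounded.

\begin{lem}\label{lem:circ}
Each of the four circulants generated by $g_\omega$ has at most $N/2+3\log N$ eigenvalues greater than $C\omega(\Delta)/\sqrt{\log N}$.
\end{lem}
\begin{proof}See Appendix~\ref{app:circ}.\end{proof}

Comparing the eigenvalues of index $n_N(g_\omega-\tau)-1$, we obtain for all four circulants
\begin{equation}\label{eq:crit}
n_N(g_\omega-\tau)>\frac N2+3\log N\quad\Longrightarrow\quad\Err(g_\omega,\bm C_N)\geq\tau-\frac{C\omega(\Delta)}{\sqrt{\log N}} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Lemma~\ref{lem:upper} with $\eta=1$, together with \eqref{eq:beta} and \eqref{eq:Delta}, gives the upper bound in \eqref{eq:order1}. The upper bound in \eqref{eq:order2} then follows from \eqref{eq:weyl} and \eqref{eq:LJ}.

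Fix an absolute $\kappa\leq\frac12$ with $\frac1{20}\log(1/\kappa)\geq c_2\log4+6$. If $N_0$ is large, Lemma~\ref{lem:lower} applies with $\delta=\Delta$. By \eqref{eq:Delta}, it gives $n_N(g_\omega-\kappa\omega(\Delta))\geq N/2+4\log N$. Increasing $N_0$ if necessary, we deduce from \eqref{eq:crit} that $\Err(g_\omega,\bm C_N)\geq\frac\kappa2\omega(\delta_N)$ for all four circulants.

It remains to produce the term $\omega(1/N)\log N$ in \eqref{eq:order2}, for which we use the classical example of Lebesgue. Let $g_N=S_ng$ and $M=2n+1\leq2N$. Take
\[
g(x)=\frac{\omega(1/N)}{2\pi}\sin M\pi x\quad\text{on }[0,n/M],\qquad g=0\quad\text{elsewhere}.
\]
Then $|g(x)-g(y)|\leq\omega(1/N)\min\{1,Nd(x,y)\}\leq\omega(d(x,y))$. Moreover $\lambda_0(\bm H_N)\leq\omega(1/N)$, whereas
\[
\lambda_0(\bm C_N)\geq S_ng(0)=\frac{\omega(1/N)}{2\pi}\int_0^{n/M}\frac{\sin^2M\pi x}{\sin\pi x}\,dx\geq\frac{\omega(1/N)}{4\pi^2}\sum_{k=1}^n\frac1k .
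\]
This gives the required lower bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:constant} and Corollary~\ref{cor:wiener}}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Restricting the integral in \eqref{eq:delta} to $t\geq\sqrt\delta$ gives
\[
L(\delta)\geq\frac1{4\pi^2}\log\frac1\delta\,\log\frac{\omega(\sqrt\delta)}{\omega(\delta)} .
\]
Since $\delta_N\leq\log^2N/N$, the hypothesis implies that $N\delta_N/\log N\to\infty$. For fixed $\eta$, Lemma~\ref{lem:upper} therefore gives $\Err(\Hw,\bm C_N)\leq(1+\eta+o(1))\omega(\delta_N)$ for $\Co$ and $\Cb$. Under the additional hypothesis, \eqref{eq:weyl} and \eqref{eq:LJ} give the same bound for $\Ct$ and $\Ch$.

Next fix $\kappa\in(0,1)$ and apply Lemma~\ref{lem:lower} with $\delta=\kappa\delta_N$. We have $L(\delta)-N\delta\geq(1-\kappa)N\delta_N$, which eventually exceeds any fixed multiple of $\log N$. By \eqref{eq:crit}, for all four circulants,
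\[
\Err(g_\omega,\bm C_N)\geq\kappa\omega(\kappa\delta_N)-o(\omega(\delta_N))\geq(\kappa^2-o(1))\,\omega(\delta_N).
\]
Let $\eta\to0$ and $\kappa\to1$.

For $\omega(t)=t^\alpha$ we have $L(\delta)=\alpha\log^2(1/\delta)/(4\pi^2)$, so $\delta_N\sim\alpha\log^2N/(4\pi^2N)$. The additional hypothesis holds when $2\alpha>1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wiener}]
We may assume that $g$ is not constant. Then $\omega(t)=\sum_k|h[k]|\min\{2,2\pi|k|t\}$ is a modulus, and $g\in\Hw$. In all four cases,
\[
\|g_N-g\|_\infty\leq\sum_k|h[k]|\min\{1,2|k|/N\}\leq\omega(1/N).
\]
By \eqref{eq:order1}, \eqref{eq:weyl} and \eqref{eq:Delta}, the error is at most $C\omega(\log^2N/N)$. This is the stated bound.

For sharpness, take $g=d(\cdot,I)^{1/2}$. Integration by parts gives, for $k\neq0$,
\[
h[k]=\frac1{2\pi k}\int_0^{1/4}s^{-1/2}\sin\big(2\pi k(\tfrac14-s)\big)\,ds=O(|k|^{-3/2}).
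\]
With $a_N$ in place of $\log^2N$, the sum in the corollary is thus $O(\sqrt{a_N/N})$. By Theorem~\ref{thm:order}, the error is at least a constant multiple of $\log N/\sqrt N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:smooth}}

\begin{proof}[Proof of part (a)]
We may take $K=1$. Since $g'$ vanishes somewhere, $|g'|\leq1$. By \eqref{eq:weyl}, \eqref{eq:LJ} and \eqref{eq:beta}, it suffices to treat $\Co$. Let $A\geq1$ be a large constant depending on $\alpha$, and let $N$ be large in terms of $A$ and $\alpha$. Fix $l$ and put
\[
\epsilon=A\log N/N,\qquad G=g-\lambda_l(\Co)+\epsilon .
\]
Then $G\geq-1$ on $\T$, and $G\geq\epsilon$ at $l+1$ or more grid points. We will show that $n_N(G+N^{-2})\geq l+1$, which proves the claim.

Consider each component $(a_0,b_0)$ of $\{G<\epsilon\}$ on which $G$ takes a negative value. Let $a<b$ be the first and last zeros of $G$ in it, and set
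\[
J=[a,b],\qquad\Lambda_J=(a-a_0)+(b_0-b)\geq2\epsilon .
\]
There are at most $N$ such arcs $J$, and $G\geq0$ outside their union. The number of grid points outside their union is at least
\begin{equation}\label{eq:outside}
l+1+\sum_J(N\Lambda_J-2).
\end{equation}

For each $J$ we construct a rational function $R_J$ and a set $V_J\subset\T\setminus J$ such that:
\begin{enumerate}
\item[(i)] $R_J$ has degree at most $C_\alpha N\Lambda_J/A$, where $C_\alpha$ does not depend on $A$;
\item[(ii)] $R_J(x)\geq0$ when $d(x,J)\geq1/N$;
\item[(iii)] $R_J\leq G$ on $J$, $R_J\leq G/2+N^{-3}$ on $V_J$, and $R_J\leq N^{-3}$ elsewhere.
\end{enumerate}
Let $s=\epsilon/\Lambda_J\leq\frac12$, so that $N\Lambda_J/A=s^{-1}\log N$.

{\it Case 1: $s\leq1/\log N$.} Take a cutoff $\chi$ for $J$ with margin $1/N$ and accuracy $N^{-3}/2$. Put $R_J=N^{-3}-2\chi$ and $V_J=\emptyset$. Then $R_J\leq-1$ on $J$, and its degree is at most $C\log^2N\leq Cs^{-1}\log N$. So (i)--(iii) hold.

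{\it Case 2: $s>1/\log N$.} Put $r=\frac12(s/2)^{1/\alpha}$. For large $N$ we have $\Lambda_J\leq A\log^2N/N\leq r$ and $\pi/r\leq N$. By the mean value theorem, $G'\leq-s$ somewhere in $(a_0,a)$. The H\"older condition then gives $G'\leq-s/2$ on $[a-r,a+r]$. In the same way, $G'\geq s/2$ on $[b-r,b+r]$. These two arcs must be disjoint, so $2r<b-a<1-2r$. On $V_J=[a-r,a)\cup(b,b+r]$ we have $G(x)\geq s\,d(x,J)/2>0$.

Let $\chi_0$ be a cutoff for $J$ with margin $N^{-4}$ and accuracy $rs/(4\pi)$. Let $\chi_1$ be one with margin $r$ and accuracy $N^{-4}$. Define
\[
R_J=r^{-1}q\chi_0\chi_1,\qquad q(x)=\sin\pi(x-a)\sin\pi(x-b).
\]
The degree is at most $C_\alpha\log(1/s)\log N$, which gives (i). Outside $J$ we have $0\leq q\leq\pi d(x,J)$, which gives (ii).

We verify (iii). For $x\in J$, put $u=\min\{x-a,b-x\}$. Then $q\leq-4ru$ and $\chi_0\chi_1\geq\frac14$, so $R_J\leq-u\leq G$. If $0<d(x,J)\leq N^{-4}$ or $d(x,J)\geq r$, then $R_J\leq\pi N^{-4}/r\leq N^{-3}$. In the remaining range, $R_J\leq s\,d(x,J)/4\leq G/2$.

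{\it Summation.} The function $G$ is positive on every $V_J$ and vanishes at the endpoints of every arc $J'$. So $V_J$ contains none of these endpoints, and hence it meets no arc $J'$. For the same reason, the left parts $[a-r,a)$ of different sets $V_J$ are disjoint, and so are the right parts. Each point therefore lies in at most two of the $V_J$. By (iii),
\[
R:=\sum_JR_J\leq G+N^{-2}\quad\text{on }\T .
\]
By (ii), $R\geq0$ at the grid points counted in \eqref{eq:outside}, with at most two exceptions for each $J$. Lemma~\ref{lem:grid}(a) with $W=1$ yields
\[
n_N(G+N^{-2})\geq l+1+\sum_J\big(N\Lambda_J-4-C_\alpha N\Lambda_J/A\big).
\]
Every summand is nonnegative if $A\geq2C_\alpha$, because $N\Lambda_J\geq2A\log N\geq8$.
\end{proof}

\begin{proof}[Proof of part (b)]
Let $N$ be large, and put
\[
\epsilon=\frac{\log N}{400N},\qquad R=\cos2\pi x-2\epsilon,\qquad W=1+\sqrt N\sin^{2k}\pi x,\qquad k=\lceil6\log N\rceil .
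\]
For $|x|\leq\frac13$ we have $W-1\leq\sqrt N(3/4)^k\leq1/N$. Since $g\geq\cos2\pi x$, this gives $R/W\leq R+2/N\leq g-\epsilon$ there. On $[\frac13,\frac23]$ we have $R/W\leq-1/(4\sqrt N)\leq-\epsilon=g-\epsilon$. Hence $R/W\leq g-\epsilon$ on $\T$.

The set $E=\{R\geq0\}$ is an arc centered at $0$, with $\frac12-\epsilon\leq|E|\leq\frac12$. Since $W$ increases with $d(x,0)$, the integrand of $-\Gamma(E,\log W)$ is nonnegative. For $|y-\frac12|\leq\frac1{20}$ we have $\sin^2\pi y\geq e^{-1/40}$, so $W(y)\geq N^{1/4}$. Keeping only these $y$, we get
\[
-\Gamma(E,\log W)\geq\frac{|E|}{20}\Big(\frac{\log N}4-\frac1N\Big)=\Big(\frac1{160}+o(1)\Big)\log N .
\]
By Lemma~\ref{lem:grid},
\[
n_N(g-\epsilon)\geq\frac N2+\Big(\frac1{160}-\frac1{400}+o(1)\Big)\log N>\frac N2+1 .
\]
But $g$ is positive at no more than $N/2+1$ grid points. So there is an $l$ with $\lambda_l(\bm H_N)\geq\epsilon$ and $\lambda_l(\Co)\leq0$. This proves the claim for $\Co$. By \eqref{eq:weyl} and \eqref{eq:coef}, the other three errors differ from this one by $O(1/N)$.
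\end{proof}

\subsection{Proof of Theorem~\ref{thm:flat}}

\begin{proof}
By \eqref{eq:weyl} and \eqref{eq:coef}, it suffices to treat $\Co$. For each real $t$ we construct a trigonometric polynomial $R$, of degree at most some $\nu\geq1$ independent of $t$, such that
\begin{equation}\label{eq:minorant}
R\leq g-t\ \text{ on }\T,\qquad R\geq0\ \text{ on }\{g\geq t\}.
\end{equation}

The zeros of $g'$ have finite order, so they form a finite set $Z$. For some integer $k$ and some $c_g>0$, we have $|g'(x)|\geq c_g\,d(x,Z)^{k-1}$. The set $Z$ divides $\T$ into $m$ closed arcs on which $g$ is monotone. For $x<y$ in one arc, integration over the middle third of $[x,y]$ gives $|g(x)-g(y)|\geq c_g3^{-k}|x-y|^k$.

Let $\xi_j$ minimize $|g-t|$ on the $j$th arc. By monotonicity, $|g(x)-t|\geq|g(x)-g(\xi_j)|$ on that arc. Hence
\[
Q(x):=\prod_{j=1}^m\sin^{2k}\pi(x-\xi_j)\leq C_g|g(x)-t|,
\]
where $C_g$ does not depend on $t$.

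Let $n=2km$, and let $x_1,\ldots,x_n$ list each $\xi_j$ exactly $2k$ times. For real $\varphi\in C^n(\T)$, form the divided differences
\[
\varphi_0=\varphi,\qquad\varphi_j(x)=\frac{\varphi_{j-1}(x)-\varphi_{j-1}(x_j)}{z-e^{2\pi ix_j}} .
\]
Each step maps $C^{r+1}(\T)$ boundedly into $C^r(\T)$. By translation invariance, its norm does not depend on $x_j$. Newton's formula reads
\[
\varphi=p(z)+\varphi_n\prod_{j=1}^n(z-e^{2\pi ix_j}),\qquad\deg p<n .
\]
The product has absolute value $2^nQ$. Therefore $|\varphi-\operatorname{Re}p|\leq M_n\|\varphi\|_{C^n}Q$, where $M_n$ depends only on $n$.

Apply this to $\varphi=g-S_\nu g$, with $\nu\geq n$ so large that $M_n\|\varphi\|_{C^n}\leq\gamma:=1/(2C_g)$. Then $R=S_\nu g+\operatorname{Re}p-t-\gamma Q$ has degree at most $\nu$, and
\[
g-t-|g-t|\leq g-t-2\gamma Q\leq R\leq g-t .
\]
This proves \eqref{eq:minorant}.

Taking $t=\lambda_{l+\nu}(\Co)$ and using Lemma~\ref{lem:grid}(a) with $W=1$, we obtain $\lambda_l(\bm H_N)\geq\lambda_{l+\nu}(\Co)$ whenever $l+\nu<N$. For the other indices, $\lambda_l(\bm H_N)\geq\min g\geq\lambda_{N-1}(\Co)-\|g'\|_\infty/N$. Samples at adjacent grid points differ by at most $\|g'\|_\infty/N$, and hence so do consecutive sorted samples. In both cases, $\lambda_l(\bm H_N)\geq\lambda_l(\Co)-\nu\|g'\|_\infty/N$.
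\end{proof}

\section{Examples}\label{sec:examples}

\subsection{$g(x)=\max\{0,1-4|x|\}$ for $|x|\leq\frac12$}

This triangular symbol is the first numerical example in \cite{ZW}. It equals $g_\omega$ for $\omega(t)=4t$. By Theorem~\ref{thm:constant}, all four circulants have error
\[
\Err(g,\bm C_N)\sim\frac{\log^2N}{\pi^2N}.
\]
Asymptotically, no symbol with the same Lipschitz constant is worse.

\subsection{$\omega(t)=(\log(1/t))^{-b}$ for small $t$, with $b>0$}

Here \eqref{eq:Delta} gives $\omega(\delta_N)\asymp(\log N)^{-b}$. By Theorem~\ref{thm:order}, this is the order of the worst-case error for $\Cb$. For $\Ct$ and $\Ch$ the order is $(\log N)^{1-b}$, which tends to zero only if $b>1$.

\subsection{$g(x)=\cos2\pi x$}

The eigenvalues of $\bm H_N$ are $\cos(\pi(l+1)/(N+1))$, with spacing of order $1/N$ in the middle of the spectrum. The corresponding eigenvalues of each circulant are double. So the rate in Theorem~\ref{thm:flat} cannot be improved.

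\section{Conclusions}\label{sec:concl}

We have determined how accurately the standard circulant approximations reproduce the individual eigenvalues of a Hermitian Toeplitz matrix with a continuous symbol. The worst-case order is now known for every modulus of continuity. It is $\log^2N/N$ for Lipschitz symbols, it is $\log N/N$ from $C^{1,\alpha}$ through $C^\infty$, and it is $1/N$ for real analytic symbols.

We have not found the leading constant outside the range of Theorem~\ref{thm:constant}, and we have not tried to optimize the absolute constants. Sharp rates for discontinuous symbols and for block Toeplitz matrices remain to be studied.

\appendices

\section{Proof of Lemma~\ref{lem:grid}}\label{app:grid}

By the Fej\'er--Riesz theorem, $W=|u(z)|^2$ with $u(z)=u(0)\prod_{j=1}^N(1-a_jz)$ and $|a_j|<1$, where some $a_j$ may be zero. On the unit circle,
\[
B(z):=z^N\overline{u(z)}/u(z)
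\]
coincides with a Blaschke product of degree $N$. Write $B(z)=e^{2\pi i\Phi(x)}$ with $\Phi$ real and smooth. Then $\Phi(x+1)=\Phi(x)+N$, and
\begin{equation}\label{eq:phase}
\Phi'(x)=\sum_{j=1}^N\frac{1-|a_j|^2}{|1-a_jz|^2}=N-\mathcal M\log W(x).
\end{equation}
Here $\mathcal M$ is the Fourier multiplier $z^k\mapsto|k|z^k$, and the second equality follows by expanding $\log|1-a_jz|^2$. In particular, $\Phi'>0$. Let $X_W=\{x\in\T:B(z)=1\}$, which has $N$ points. For $W=1$ we take $u=1$ and obtain the grid.

{\it (a)} Let $T$ be a real trigonometric polynomial of degree at most $N-1$. Poisson summation in the variable $\Phi(x)$ gives
\[
\sum_{x\in X_W}\frac{T(x)}{W(x)\Phi'(x)}=\sum_{k\in\mathbb Z}\int_\T\frac TWB^k\,dx .
\]
For $k\geq1$ the integrand is $z^NT\,B^{k-1}/u^2$. This is analytic in the closed unit disk and vanishes at $0$, so its integral is zero. The terms with $k\leq-1$ vanish by conjugation. Hence
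\begin{equation}\label{eq:quad}
\int_\T\frac TW\,dx=\sum_{x\in X_W}\frac{T(x)}{W(x)\Phi'(x)} .
\end{equation}

We may assume that $\nu<N$. Write $R=P/Q$ and $Q=|v(z)|^2$, where $v$ is a polynomial of degree at most $\nu$. The polynomials $p=vp_1$ with $\deg p_1<N-\nu$ form a space of dimension $N-\nu$. For such $p$, the function $T=R|p|^2=P|p_1|^2$ is admissible in \eqref{eq:quad}.

Now require $p$ to vanish at each point of $X_W$ where $R<0$. The resulting subspace has dimension at least $\#\{x\in X_W:R(x)\geq0\}-\nu$. On it, \eqref{eq:quad} gives $\int_\T(R/W)|p|^2dx\geq0$.

{\it (b)} An arc $[a,b]$ contains at least $\Phi(b)-\Phi(a)-1$ points of $X_W$. By \eqref{eq:phase}, it remains to check that $\int_E\mathcal M\psi\,dx=\Gamma(E,\psi)$ for smooth $\psi$. The identity $\int_0^1\sin^2(\pi ks)/\sin^2(\pi s)\,ds=|k|$ shows that
\[
\mathcal M\psi(x)=\lim_{\rho\to0}\int_{d(x,y)>\rho}\frac{\psi(x)-\psi(y)}{2\sin^2\pi(x-y)}\,dy,
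\]
uniformly in $x$. Integrate over $x\in E$. The contribution of $y\in E$ vanishes by antisymmetry, and the rest converges to $\Gamma(E,\psi)$. \qed

\section{Proof of Lemma~\ref{lem:cutoff}}\label{app:cutoff}

Write $E=\bigcup_{j=1}^m[a_j,b_j]$, and put
\[
A(x)=\prod_{j=1}^m\sin\pi(x-a_j),\qquad B(x)=\prod_{j=1}^m\sin\pi(x-b_j).
\]
These functions have no common zero, and $AB\leq0$ on $E$. Outside $E$ the ratio $M=A/B$ is positive, with $\log M(x)=\pi\int_E\cot\pi(x-y)\,dy$. If $d(x,E)\geq\rho$, we may bound the positive and negative parts of the integrand separately to get
\begin{equation}\label{eq:M}
|\log M(x)|\leq\pi\int_\rho^{1/2}\cot\pi s\,ds\leq\log(1/\rho).
\end{equation}

Let $n=\lceil\log_2(1/\rho)\rceil$ and $k=\lceil\log_3(1/\gamma)\rceil$. Define
\[
U_\pm=\prod_{j=-n}^n(A\pm2^jB)^{2k},\qquad\chi=\frac{3^kU_-}{3^kU_-+U_+}.
\]
The functions $U_\pm$ are nonnegative trigonometric polynomials of degree at most $mk(2n+1)$. A common zero of $U_+$ and $U_-$ would be a common zero of $A$ and $B$. So $\chi$ is rational of the required degree, and $0\leq\chi\leq1$.

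On $E$ we have $U_-\geq U_+$, whence $\chi\geq1-3^{-k}\geq1-\gamma$. If $d(x,E)\geq\rho$, every ratio $|M-2^j|/(M+2^j)$ is at most $1$, and by \eqref{eq:M} one of them is at most $\frac13$. Thus $U_-\leq9^{-k}U_+$ and $\chi\leq3^{-k}\leq\gamma$. \qed

\section{Proof of Lemma~\ref{lem:circ}}\label{app:circ}

Let $\rho=\log N/N$. All but at most $N/2+3\log N$ grid points lie in $[\frac14+\rho,\frac34-\rho]$, so it suffices to bound $g_N(x)$ on this arc. We first show that
\begin{equation}\label{eq:leak}
|g_N(x)|\leq\frac CN\int_0^1\frac{\omega(s)}{(s+\rho)^2}\,ds .
\end{equation}
For $\Co$ the left side is zero. If $y\notin I$, then $d(x,y)\geq\rho+d(y,I)$. So for $\Cb$, \eqref{eq:leak} follows from the bound on $F_N$. For the partial sums,
\[
S_ng_\omega(x)=\int_{-1/4}^{1/4}\frac{g_\omega(y)}{\sin\pi(x-y)}\,\sin\big((2n+1)\pi(x-y)\big)\,dy,\qquad2n+1\geq N-1 .
\]
Since $g_\omega(\pm\frac14)=0$, integration by parts bounds this in absolute value by
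\[
\frac CN\Big(\int_0^{1/4}\frac{d\omega(s)}{s+\rho}+\int_0^{1/4}\frac{\omega(s)\,ds}{(s+\rho)^2}\Big)
=\frac CN\Big(\frac{\omega(1/4)}{1/4+\rho}+2\int_0^{1/4}\frac{\omega(s)\,ds}{(s+\rho)^2}\Big).
\]
The term with $\omega(1/4)$ is controlled by the range $\frac14\leq s\leq1$ in \eqref{eq:leak}. This proves \eqref{eq:leak}.

The range $s\leq\Delta$ contributes at most $C\omega(\Delta)/\log N$ to \eqref{eq:leak}. For $s\geq\Delta$, put $r(s)=\omega(s)/\omega(\Delta)\in[1,s/\Delta]$. The function $r/(1+\log r)$ increases for $r\geq1$, so
\[
\frac{\Delta\,r(s)}s\leq\min\Big\{1,\frac{1+\log r(s)}{1+\log(s/\Delta)}\Big\}.
\]
Use the first bound when $\log(s/\Delta)\leq\sqrt{N\Delta}$ and the second otherwise. With \eqref{eq:Delta}, this gives
\[
\frac1N\int_\Delta^1\frac{\omega(s)}{s^2}\,ds\leq\frac{\omega(\Delta)}{N\Delta}\Big(\sqrt{N\Delta}+\frac{\log N+2\pi^2L(\Delta)}{\sqrt{N\Delta}}\Big)\leq\frac{C\omega(\Delta)}{\sqrt{\log N}} .
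\]
The lemma follows. \qed

\begin{thebibliography}{99}

\bibitem{GS} U.~Grenander and G.~Szeg\H{o}, {\em Toeplitz Forms and Their Applications}. Univ. of California Press, 1958.

\bibitem{Gray} R.~M. Gray, ``On the asymptotic eigenvalue distribution of Toeplitz matrices,'' {\em IEEE Trans. Inf. Theory}, vol.~18, pp.~725--730, 1972.

\bibitem{Pearl} J.~Pearl, ``On coding and filtering stationary signals by discrete Fourier transforms,'' {\em IEEE Trans. Inf. Theory}, vol.~19, pp.~229--232, 1973.

\bibitem{BBGM} J.~M. Bogoya, A.~B\"ottcher, S.~M. Grudsky, and E.~A. Maximenko, ``Maximum norm versions of the Szeg\H{o} and Avram--Parter theorems for Toeplitz matrices,'' {\em J. Approx. Theory}, vol.~196, pp.~79--100, 2015.

\bibitem{ZW} Z.~Zhu and M.~B. Wakin, ``On the asymptotic equivalence of circulant and Toeplitz matrices,'' arXiv:1608.04820, 2016.

\bibitem{Strang} G.~Strang, ``A proposal for Toeplitz matrix calculations,'' {\em Stud. Appl. Math.}, vol.~74, pp.~171--176, 1986.

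\bibitem{Chan} T.~F. Chan, ``An optimal circulant preconditioner for Toeplitz systems,'' {\em SIAM J. Sci. Statist. Comput.}, vol.~9, pp.~766--771, 1988.

\bibitem{BBM} J.~M. Bogoya, A.~B\"ottcher, and E.~A. Maximenko, ``From convergence in distribution to uniform convergence,'' arXiv:1509.01836, 2015.

\bibitem{Barbarino} G.~Barbarino, S.-E. Ekstr\"om, C.~Garoni, D.~Meadon, S.~Serra-Capizzano, and P.~Vassalos, ``From asymptotic distribution and vague convergence to uniform convergence, with numerical applications,'' arXiv:2309.03662, 2023.

\bibitem{Zizler} P.~Zizler, R.~A. Zuidwijk, K.~F. Taylor, and S.~Arimoto, ``A finer aspect of eigenvalue distribution of selfadjoint band Toeplitz matrices,'' {\em SIAM J. Matrix Anal. Appl.}, vol.~24, pp.~59--67, 2002.

\bibitem{DIK} P.~Deift, A.~Its, and I.~Krasovsky, ``Eigenvalues of Toeplitz matrices in the bulk of the spectrum,'' {\em Bull. Inst. Math. Acad. Sin. (N.S.)}, vol.~7, pp.~437--461, 2012.

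\bibitem{simpleloop} J.~M. Bogoya, A.~B\"ottcher, S.~M. Grudsky, and E.~A. Maximenko, ``Eigenvalues of Hermitian Toeplitz matrices with smooth simple-loop symbols,'' {\em J. Math. Anal. Appl.}, vol.~422, pp.~1308--1334, 2015.

\bibitem{Wszola} J.~Wszo{\l}a, ``Eigenvalues of Hermitian Toeplitz matrices with Fisher--Hartwig symbols,'' arXiv:2610.01498, 2026.

\bibitem{LW} H.~J. Landau and H.~Widom, ``Eigenvalue distribution of time and frequency limiting,'' {\em J. Math. Anal. Appl.}, vol.~77, pp.~469--481, 1980.

\bibitem{KRD} S.~Karnik, J.~Romberg, and M.~A. Davenport, ``Improved bounds for the eigenvalues of prolate spheroidal wave functions and discrete prolate spheroidal sequences,'' arXiv:2006.00427, 2020.

\bibitem{GHM} L.~Gomez, H.~Huber, and A.~Mayeli, ``Displacement structure and eigenvalue bounds for multiband prolate matrices,'' arXiv:2610.32082, 2026.

\bibitem{Widom} H.~Widom, ``On a class of integral operators with discontinuous symbol,'' in {\em Toeplitz Centennial}. Birkh\"auser, 1982, pp.~477--500.

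\bibitem{JNT} W.~B. Jones, O.~Nj{\aa}stad, and W.~J. Thron, ``Moment theory, orthogonal polynomials, quadrature, and continued fractions associated with the unit circle,'' {\em Bull. London Math. Soc.}, vol.~21, pp.~113--152, 1989.

\bibitem{OT} I.~Oseledets and E.~Tyrtyshnikov, ``A unifying approach to the construction of circulant preconditioners,'' {\em Linear Algebra Appl.}, vol.~418, pp.~435--449, 2006.

\bibitem{Newman} D.~J. Newman, ``Rational approximation to $|x|$,'' {\em Michigan Math. J.}, vol.~11, pp.~11--14, 1964.

\bibitem{Zygmund} A.~Zygmund, {\em Trigonometric Series}, 2nd ed., vol.~I. Cambridge Univ. Press, 1959.

\end{thebibliography}
\end{document}
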